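\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ddj}{\dot\Delta_j}
\newcommand{\ddk}{\dot\Delta_k}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\rhob}{\bar\varrho}
\newcommand{\andf}{\quad\hbox{and}\quad}
\newcommand{\with}{\quad\hbox{with}\quad}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Gevrey analyticity for the Navier-Stokes-Korteweg system]
{A short proof of Gevrey analyticity and decay for the compressible Navier-Stokes-Korteweg system}
\author{Claude}
\date{Autonomous unpublished manuscript}

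\begin{abstract}
Charve, Danchin and Xu proved that the Navier-Stokes-Korteweg system has global
Gevrey analytic solutions for small data in critical Besov spaces of $L^2$ or $L^p$ type.
We give a short, self-contained proof of their existence, uniqueness, analyticity and
decay results, in the full range of exponents.

Analyticity is measured by the sum of the norms of the Taylor coefficients, so that
the nonlinear estimates pass to the analytic setting by the Leibniz rule.
The underlying well-posedness theory is reduced to one semigroup bound and one product law.
\end{abstract}

\maketitle

\section{Introduction}

Diffuse interface models describe a liquid and its vapor by a single density,
which varies quickly but continuously from one phase to the other. Surface tension then
appears in the momentum equation, through a stress depending on the derivatives of the density.
The idea goes back to van der Waals and Korteweg, and was put in modern form by Dunn and Serrin \cite{DS}.
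In the isothermal case, the density $\varrho$ and the velocity $u$ obey
\begin{equation}\label{NSK}
\left\{\begin{aligned}
&\partial_t\varrho+\Div(\varrho u)=0,\\
&\partial_t(\varrho u)+\Div(\varrho u\otimes u)-\mathcal Au+\nabla P(\varrho)
=\varrho\nabla\Bigl(\kappa(\varrho)\Delta\varrho+\tfrac12\kappa'(\varrho)|\nabla\varrho|^2\Bigr),
\end{aligned}\right.
\end{equation}
where $\mathcal Au\triangleq\Div(2\mu(\varrho)D(u))+\nabla(\lambda(\varrho)\Div u)$ and $D(u)$ is the symmetric part of $\nabla u$.
We work in $\R^d$, $d\geq2$, near a constant state $(\rhob,0)$ with $\rhob>0$. The functions
$\lambda,\mu,\kappa,P$ are real analytic near $\rhob$, and
\begin{equation}\label{hyp}
\mu(\rhob)>0,\qquad \lambda(\rhob)+2\mu(\rhob)>0,\qquad \kappa(\rhob)>0,\qquad P'(\rhob)>0.
\end{equation}
Our unknown is $U\triangleq(a,u)$ with $a\triangleq\varrho/\rhob-1$, and its initial value is $U_0=(a_0,u_0)$.

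\medbreak
Danchin and Desjardins \cite{DD} solved \eqref{NSK} globally for small data in critical
Besov spaces built on $L^2$. Charve, Danchin and Xu \cite{CDX} showed that these solutions are
analytic in space. They also allowed the high frequencies to be measured in $L^p$, provided
\begin{equation}\label{range}
2\leq p\leq4,\qquad p<2d\andf \frac d2-\frac dp\leq1.
\end{equation}
Equivalently, $2\le p\leq\min(4,\frac{2d}{d-2})$, and $p\neq4$ if $d=2$.

To describe their spaces, fix a threshold $k_0\in\Z$, and put $p_j\triangleq2$ if $j\leq k_0$ and $p_j\triangleq p$ if $j>k_0$.
With the dyadic blocks $\ddj$ of the appendix, set
$$[U]_j\triangleq2^{j(\frac d{p_j}-1)}\|\ddj(a,\nabla a,u)\|_{L^{p_j}}\andf \|U\|_{\cE}\triangleq\sum_{j\in\Z}[U]_j.$$
The space $\cE$ of data consists of the $U\in\mathcal S'_h$ for which this norm is finite. Thus
the low frequencies of $(a,u)$ are in $\dot B^{\frac d2-1}_{2,1}$, and the high ones are in
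$\dot B^{\frac dp}_{p,1}\times\dot B^{\frac dp-1}_{p,1}$. The space $X$ of solutions consists of the $U\in C(\R_+;\cE)$ such that
$$\|U\|_X\triangleq\sum_{j\in\Z}\Bigl(\sup_{t\geq0}\,[U(t)]_j+4^j\int_0^\infty[U(t)]_j\,dt\Bigr)<\infty.$$
Finally, $\Lambda_1$ is the Fourier multiplier with symbol $|\xi_1|+\dots+|\xi_d|$.

\begin{thm}[\cite{CDX}]\label{thm:CDX}
Assume \eqref{hyp} and \eqref{range}. There are a threshold $k_0$ and constants $\eta,c_0>0$ such that,
if $\|U_0\|_\cE\leq\eta$, then \eqref{NSK} has a unique solution $U\in X$ with data $U_0$, and
$e^{\sqrt{c_0t}\Lambda_1}U\in X$.
\end{thm}

This is Theorem 3.1 of \cite{CDX}, numbered as in the arXiv version. For $p=2$ the threshold plays no role,
$X$ is the space of \cite{DD}, and one obtains Theorem 1.2 of \cite{CDX}.

The proof in \cite{CDX} applies the weight $e^{\sqrt{c_0t}\Lambda_1}$ to the equations, in the tradition of
Foias and Temam \cite{FT}. In $L^p$, that weight interacts badly with products. Following
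Lemari\'e-Rieusset \cite{L} and Bae, Biswas and Tadmor \cite{BBT}, the weighted product is split
into $8^d$ pieces. Weighted versions of the paraproduct, remainder, product and composition
estimates are then proved and applied to each nonlinear term. The linear $L^p$ theory rests on
Haspot's effective velocity \cite{H} and on heat equations with complex diffusion.
Song and Xu \cite{SX} later used these tools for the case $P'(\rhob)=0$. Tendani Soler \cite{T}
and Kobayashi and Nakasato \cite{KN} obtained analyticity in other spaces, whose norms are defined on the Fourier side.
We know of no other proof of Theorem \ref{thm:CDX}.

\medbreak
Our purpose is to give a proof that needs none of these weighted estimates. It yields the
following slightly more precise statement.

\begin{thm}\label{thm:main}
Assume \eqref{hyp} and \eqref{range}, and take any $k_0\in\Z$ and $R>0$. There are constants $\eta,C>0$,
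depending only on $d,p,k_0,R,\rhob$ and on $\lambda,\mu,\kappa,P$, with the following property.
If $\|U_0\|_\cE\leq\eta$, then \eqref{NSK} has a unique solution $U\in X$ with data $U_0$. Moreover,
\begin{equation}\label{taylor}
\sum_{\alpha\in\N^d}\Bigl\|\frac{(R\sqrt t)^{|\alpha|}}{\alpha!}\,\partial_x^\alpha U\Bigr\|_X\leq C\|U_0\|_\cE,
\end{equation}
and $e^{R\sqrt t\Lambda_1}U$ belongs to $X$, with norm at most $C\|U_0\|_\cE$.
\end{thm}

The decay estimates of \cite{CDX} follow from \eqref{taylor} in a few lines (Theorem \ref{thm:decay}).

\begin{rem}
In \cite{CDX}, the solution space $X_p$ is defined by splitting $U$ with the smooth cut-off $\dot S_{k_0}$.
It contains our space $X$ with threshold $k_0$, and is contained in our space $X$ with threshold $k_0-2$.
Applying Theorem \ref{thm:main} with these two thresholds gives existence and uniqueness in $X_p$ itself.
\end{rem}

The proof rests on three observations.
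\begin{itemize}
\item The linearized system has a smooth symbol of order two. Its pointwise decay therefore gives
$L^p$ bounds at high frequencies directly.
\item In terms of $(a,\nabla a,u)$, the nonlinearity contains only three kinds of terms.
One product law controls them all, including their analytic coefficients.
\item By the Leibniz rule, these nonlinear estimates hold with the same constants for the norm in \eqref{taylor}.
The operator $e^{R\sqrt t\Lambda_1}$ is needed only at the end, where it is expanded as a power series.
\end{itemize}

Several of the ingredients are classical. Norms made of weighted Taylor coefficients come from Cauchy's method of
majorants. For their use in evolution equations, see Kato and Masuda \cite{KM} and the generator
functions of Grenier and Nguyen \cite{GN}. For the incompressible Navier-Stokes equations, analyticity
was obtained from bounds on $t^{k/2}\nabla^ku$ in \cite{GPS,MS}. The energy argument in
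Lemma \ref{lem:semigroup} is of Kawashima type and is the one used in \cite{CDX}. The mixed $L^2$--$L^p$ setting comes from
\cite{CD,CMZ}, and \cite{CMZ} also derives $L^p$ bounds from the Green matrix.
Lemma \ref{lem:product} is a variant of known product laws, proved by Bony's usual case distinction.
What we contribute is the way these tools are combined. Apart from the definition and completeness of Besov spaces,
the only results we quote are Bernstein's inequalities and the boundedness of the Hilbert transform.

\medbreak
Section \ref{sec:Lp} contains the linear and nonlinear estimates in $X$. In Section \ref{sec:Gevrey} we
transfer them to the analytic setting, prove Theorem \ref{thm:main} and deduce time decay.
The quoted results are stated in the appendix.

The letters $C$ and $c$ denote positive constants that may change from line to line, and $A\lesssim B$ means $A\leq CB$.
They may depend on the parameters listed in Theorem \ref{thm:main}, but not on time or on
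frequency and summation indices. The norm of a vector-valued function is the sum of the norms of its components.

\section{The $L^p$ framework}\label{sec:Lp}

\subsection{Reformulation of System \eqref{NSK}}

Let $\bar\mu\triangleq\mu(\rhob)/\rhob$, $\bar\lambda\triangleq\lambda(\rhob)/\rhob$,
$\bar\kappa\triangleq\rhob\,\kappa(\rhob)$ and $\gamma\triangleq P'(\rhob)$. With $\varrho=\rhob(1+a)$, the functions
$$\wt\mu(a)\triangleq\frac{\mu(\varrho)}\varrho-\bar\mu,\quad
\wt\lambda(a)\triangleq\frac{\lambda(\varrho)}\varrho-\bar\lambda,\quad
\wt\kappa(a)\triangleq\rhob\,\kappa(\varrho)-\bar\kappa,\quad
\wt P(a)\triangleq\gamma-\frac{P'(\varrho)}{1+a}$$
are analytic near $a=0$ and vanish there. In nonconservative form (see Remark \ref{rem:equiv}), System \eqref{NSK} reads
\begin{equation}\label{sys}
\left\{\begin{aligned}
&\partial_ta+\Div u=f,\\
&\partial_tu-\bar\mu\Delta u-(\bar\lambda+\bar\mu)\nabla\Div u+\gamma\nabla a-\bar\kappa\nabla\Delta a=g,
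\end{aligned}\right.
\end{equation}
where $f=-\Div(au)$ and
$$\begin{aligned}
g={}&-u\cdot\nabla u+\wt P(a)\nabla a+\wt\mu(a)(\Delta u+\nabla\Div u)+\wt\lambda(a)\nabla\Div u\\
&+(1+a)^{-1}\bigl(2\mu'(\varrho)D(u)\nabla a+\lambda'(\varrho)\Div u\,\nabla a\bigr)\\
&+\wt\kappa(a)\nabla\Delta a+\wt\kappa'(a)\bigl(\Delta a\,\nabla a+\nabla^2a\,\nabla a\bigr)+\tfrac12\wt\kappa''(a)|\nabla a|^2\nabla a.
\end{aligned}$$
We write $N(U)\triangleq(f,g)$. By inspection, each component of $(f,\nabla f,g)$ is a finite sum of terms
\begin{equation}\label{types}
\Phi(a)\,v\,\partial v',\qquad \Phi(a)\,a\,\partial^2v,\qquad \Phi(a)\,v\,v'v''.
\end{equation}
Here $\Phi$ is analytic near $0$, the functions $v,v',v''$ are components of $(a,\nabla a,u)$, and $\partial$, $\partial^2$
are space derivatives of order one and two. This is all we shall use about $N$.

\subsection{The linearized system}

Let $S(t)$ be the Fourier multiplier that solves \eqref{sys} when $f=0$ and $g=0$.

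\begin{lem}\label{lem:semigroup}
For all $W\in\cE$, $j\in\Z$ and $t\geq0$, we have $[S(t)W]_j\leq Ce^{-c4^jt}[W]_j$.
\end{lem}

\begin{proof}
Write $(a,u)=S(t)W$, and set $m(\xi)\triangleq(\gamma+\bar\kappa|\xi|^2)^{1/2}$ and $b\triangleq m(D)a$.
Applying \eqref{mult} to the symbols $\bigl(m(2^j\xi)/(1+2^j)\bigr)^{\pm1}$, and using Bernstein's inequalities, we see that
$\|\ddj b\|_{L^{p_j}}$, $(1+2^j)\|\ddj a\|_{L^{p_j}}$ and $\|\ddj(a,\nabla a)\|_{L^{p_j}}$ are comparable, uniformly in $j$.
It thus suffices to estimate $\ddj(b,u)$. We have
$$\partial_t\wh b=-im\,\xi\cdot\wh u,\qquad
\partial_t\wh u=-im\,\xi\,\wh b-\bar\mu|\xi|^2\wh u-(\bar\lambda+\bar\mu)\,\xi\,(\xi\cdot\wh u).$$
Let $A(\xi)$ be the matrix of this system. We claim that
\begin{equation}\label{pointwise}
|e^{tA(\xi)}|\leq Ce^{-c|\xi|^2t}.
\end{equation}
The part of $\wh u$ orthogonal to $\xi$ is multiplied by $e^{-\bar\mu|\xi|^2t}$.
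With $w\triangleq i\xi\cdot\wh u/|\xi|$ and $\bar\nu\triangleq\bar\lambda+2\bar\mu>0$, the remaining equations are
$$\partial_t\wh b=-m|\xi|\,w,\qquad \partial_tw=m|\xi|\,\wh b-\bar\nu|\xi|^2w.$$
Put $\theta\triangleq|\xi|/m$ and $L\triangleq|\wh b|^2+|w|^2-2\varepsilon\theta\,\mathrm{Re}(\wh b\,\overline w)$. Then
$$\tfrac12\partial_tL=-|\xi|^2\Bigl(\varepsilon|\wh b|^2+(\bar\nu-\varepsilon)|w|^2-\varepsilon\bar\nu\theta\,\mathrm{Re}(\wh b\,\overline w)\Bigr).$$
Since $\theta\leq\bar\kappa^{-1/2}$, we can fix $\varepsilon>0$ so small that both $L$ and the quantity in parentheses
are comparable to $|\wh b|^2+|w|^2$, uniformly in $\xi$. This proves \eqref{pointwise}.
By Plancherel's theorem, the lemma follows for $j\leq k_0$.

For $j>k_0$, set $A_j(\xi)\triangleq4^{-j}A(2^j\xi)$. Because $2^{-j}m(2^j\xi)=(4^{-j}\gamma+\bar\kappa|\xi|^2)^{1/2}$,
each derivative of $A_j$ is bounded on $\cC'\triangleq\{\frac12\leq|\xi|\leq3\}$, uniformly in $j>k_0$.
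On $\cC'$, the matrix $E(s)\triangleq e^{sA_j}$ satisfies $|E(s)|\leq Ce^{-cs}$, by \eqref{pointwise}.
Differentiating $\partial_sE=A_jE$ with respect to $\xi$ gives, for $\alpha\neq0$,
$$\partial_\xi^\alpha E(s)=\sum_{\beta<\alpha}\binom\alpha\beta\int_0^sE(s-\sigma)\,\partial_\xi^{\alpha-\beta}\!A_j\;\partial_\xi^\beta E(\sigma)\,d\sigma.$$
By induction, $|\partial_\xi^\alpha E(s)|\leq C_\alpha(1+s)^{|\alpha|}e^{-cs}$ on $\cC'$.
Hence $\|E(s)\|_{C^{2d}(\cC')}\leq Ce^{-cs/2}$, and \eqref{mult} with $s=4^jt$ completes the proof.
\end{proof}

\subsection{Continuity of the product and of the nonlinear terms}

For a scalar function $z$, we write
$$\|z\|_s\triangleq\|z\|_{\dot B^{\frac dp+s}_{p,1}}\andf
\|z\|_\cB\triangleq\sum_{j\in\Z}2^{j(\frac d{p_j}-1)}\|\ddj z\|_{L^{p_j}}.$$
Thus $\|U\|_\cE=\|(a,\nabla a,u)\|_\cB$. Bernstein's and Cauchy-Schwarz inequalities give
\begin{equation}\label{basic}
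\|z\|_{-1}\lesssim\|z\|_\cB,\quad \|z\|_{L^\infty}\lesssim\|z\|_0,\quad
\|\nabla z\|_{s}\approx\|z\|_{s+1},\quad \|z\|_0^2\leq\|z\|_{-1}\|z\|_1.
\end{equation}
The next lemma is the only place where the precise range \eqref{range} matters.

\begin{lem}\label{lem:product}
If $y\in\dot B^{\frac dp-1}_{p,1}\cap\dot B^{\frac dp}_{p,1}$ and $z\in\dot B^{\frac dp-1}_{p,1}$, then
\begin{equation}\label{product}
\|yz\|_\cB\lesssim\|y\|_0\|z\|_{-1}+\|y\|_{-1}\min\bigl(\|z\|_{-1},\|z\|_0\bigr).
\end{equation}
\end{lem}

\begin{proof}
Let $y_i\triangleq\dot\Delta_iy$ and $z_j\triangleq\ddj z$. As usual, $yz$ means $\sum_{i,j}y_iz_j$; we shall see that this series converges
absolutely for the norm of $\cB$.\footnote{In the proof of Proposition \ref{prop:nonlinear} we also have $\|y\|_1<\infty$ for almost every time.
The dyadic series of $y$ and $z$ then converge in $W^{1,\infty}$ and $W^{-1,\infty}$ respectively, so this is the ordinary product.}
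Fix $i$ and $j$, and put
$$\Pi_{ij}\triangleq2^{(i+j)\frac dp}\|y_i\|_{L^p}\|z_j\|_{L^p},\qquad m\triangleq\min(i,j),\qquad M\triangleq\max(i,j).$$

Suppose first that $M-m\leq2$. Then $\ddk(y_iz_j)=0$ unless $k\leq M+2$. Since $1\leq p/2\leq p_k$, we may use
Bernstein's inequality from $L^{p/2}$ to $L^{p_k}$. As $2d/p>1$, we get
$$\|y_iz_j\|_\cB\lesssim\sum_{k\leq M+2}2^{k(\frac{2d}p-1)}\|y_i\|_{L^p}\|z_j\|_{L^p}\lesssim2^{-M}\Pi_{ij}.$$

Suppose next that $M-m\geq3$. Then $\ddk(y_iz_j)=0$ unless $|k-M|\leq2$. For such a $k$, define $q$ by
$\frac1q=\frac1{p_k}-\frac1p$. We have $p\le q\leq\infty$, because $2\leq p\leq4$. Estimate the factor of lower frequency in $L^q$,
by Bernstein's inequality, and the other one in $L^p$. This gives
$$2^{k(\frac d{p_k}-1)}\|\ddk(y_iz_j)\|_{L^{p_k}}\lesssim2^{-M}\,2^{(M-m)(\frac d{p_k}-\frac dp)}\,\Pi_{ij}.$$
If $k>k_0$, the right-hand side equals $2^{-M}\Pi_{ij}$. If $k\leq k_0$, it is at most $2^{-m}\Pi_{ij}$, because
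$\frac d2-\frac dp\leq1$. The latter case occurs only when $j\leq k_0+2$, and then $1\lesssim\min(2^{-j},1)$.

Since $2^{-M}\leq2^{-j}$ and $2^{-m}\leq2^{-i}+2^{-j}$, we have in all cases
$$\|y_iz_j\|_\cB\lesssim\bigl(2^{-j}+2^{-i}\min(2^{-j},1)\bigr)\Pi_{ij}.$$
Summing over $i$ and $j$ yields \eqref{product}.
\end{proof}

Now expand each $\Phi$ in \eqref{types} as a Taylor series. When $\|a\|_{L^\infty}$ is small, this gives
\begin{equation}\label{series}
N(U)=\sum_{n\geq2}N_n(U,\dots,U),
\end{equation}
where $N_n$ is an $n$-linear differential operator in $x$ with constant coefficients. It is obtained by assigning
a different argument to each factor in the monomials of degree $n$ of $f$ and $g$. Let $Z\triangleq L^1(\R_+;\cE)$.

\begin{prop}\label{prop:nonlinear}
There is a constant $C_1$ such that, for all $n\geq2$,
\begin{equation}\label{multilinear}
\|N_n(U_1,\dots,U_n)\|_Z\leq C_1^n\,\|U_1\|_X\cdots\|U_n\|_X.
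\end{equation}
\end{prop}

\begin{proof}
We may assume that $\|U_i\|_X\le1$ for all $i$. Below, $a$ stands for any of the $a_i$, and $v,v',v''$ for any components of the
$(a_i,\nabla a_i,u_i)$. By Bernstein's inequality and \eqref{basic},
$$\|v\|_{-1},\ \|a\|_0\in L^\infty_t,\qquad \|v\|_0\in L^2_t,\qquad \|v\|_1\in L^1_t,$$
with norms bounded by a constant. The Taylor coefficients of the functions $\Phi$ grow at most geometrically.
It is therefore enough to show that $v\,\partial v'$, $a\,\partial^2v$ and $vv'v''$ are bounded in $L^1_t(\cB)$, and
that multiplication by $a$ is bounded on that space.

By \eqref{product}, we have
\begin{align}
\|v\,\partial v'\|_\cB&\lesssim\|v\|_0\|v'\|_0+\|v\|_{-1}\|v'\|_1,\label{first}\\
\|az\|_\cB&\lesssim(\|a\|_0+\|a\|_{-1})\|z\|_{-1}\lesssim\|z\|_{-1}.\label{second}
\end{align}
The right-hand side of \eqref{first} is bounded in $L^1_t$. Inequality \eqref{second} with $z=\partial^2v$ handles the second kind of term.
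Since $\|z\|_{-1}\lesssim\|z\|_\cB$, it also handles multiplication by $a$.

Finally, let $z=v'v''$. By \eqref{product}, $\|z\|_{-1}\lesssim\|v'\|_0\|v''\|_{-1}+\|v'\|_{-1}\|v''\|_0$ is bounded in $L^2_t$.
By \eqref{first}, $\|z\|_0\lesssim\|v'\nabla v''\|_{-1}+\|v''\nabla v'\|_{-1}$ is bounded in $L^1_t$. Hence
$$\|vz\|_\cB\lesssim\|v\|_0\|z\|_{-1}+\|v\|_{-1}\|z\|_0$$
is bounded in $L^1_t$.
\end{proof}

\begin{rem}\label{rem:equiv}
Systems \eqref{NSK} and \eqref{sys} have the same small solutions in $X$. To pass from one to the other, one only needs the product rule in time
for $\varrho u$, or for $\varrho^{-1}(\varrho u)$. By \eqref{basic} and \eqref{product}, the space
$\mathcal M\triangleq\dot B^{d/p-1}_{p,1}\cap\dot B^{d/p}_{p,1}$ is an algebra acting on $\dot B^{d/p-1}_{p,1}$.
By the above estimates, the first equation gives $a\in W^{1,1}_{loc}(\R_+;\mathcal M)$, and the second one gives
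$u$, or $\varrho u$, in $W^{1,1}_{loc}(\R_+;\dot B^{d/p-1}_{p,1})$. The product rule is thus valid.
\end{rem}

\section{The Gevrey framework}\label{sec:Gevrey}

\subsection{A priori estimates for Gevrey regularity}

For $R\geq0$ and $\alpha\in\N^d$, set
$$r(t)\triangleq R\sqrt t\andf \partial^{[\alpha]}\triangleq\frac{r(t)^{|\alpha|}}{\alpha!}\,\partial_x^\alpha.$$
Let $X^R$ and $Z^R$ be the Banach spaces defined by the norms
$$\|U\|_{X^R}\triangleq\sum_{\alpha\in\N^d}\|\partial^{[\alpha]}U\|_X\andf
\|F\|_{Z^R}\triangleq\sum_{\alpha\in\N^d}\|\partial^{[\alpha]}F\|_Z.$$
In particular, $X^0=X$, $Z^0=Z$ and $\|U\|_X\leq\|U\|_{X^R}$.

\begin{lem}\label{lem:Gnonlinear}
There are $\delta_0,C_2>0$, independent of $R\geq0$, such that if $\|U\|_{X^R}$ and $\|U'\|_{X^R}$ are at most $\delta\leq\delta_0$, then
\begin{equation}\label{lipschitz}
\|N(U)-N(U')\|_{Z^R}\leq C_2\,\delta\,\|U-U'\|_{X^R}.
\end{equation}
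\end{lem}

\begin{proof}
The Leibniz rule reads
$$\partial^{[\alpha]}N_n(U_1,\dots,U_n)=\sum_{\alpha^1+\dots+\alpha^n=\alpha}N_n\bigl(\partial^{[\alpha^1]}U_1,\dots,\partial^{[\alpha^n]}U_n\bigr).$$
Apply \eqref{multilinear} to each term and sum over $\alpha$. This gives
$$\|N_n(U_1,\dots,U_n)\|_{Z^R}\leq C_1^n\,\|U_1\|_{X^R}\cdots\|U_n\|_{X^R}.$$
Since $\|a\|_{L^\infty}\lesssim\|U\|_X$, the expansion \eqref{series} is valid for small $\delta_0$.
By multilinearity, the left-hand side of \eqref{lipschitz} is at most $\sum_{n\geq2}nC_1^n\delta^{n-1}\|U-U'\|_{X^R}$.
\end{proof}

\begin{lem}\label{lem:Glinear}
For each $R\geq0$ there is $K_R\geq1$ such that, for $U_0\in\cE$ and $F\in Z^R$, the function
\begin{equation}\label{duhamel}
U(t)\triangleq S(t)U_0+\int_0^tS(t-\tau)F(\tau)\,d\tau
\end{equation}
belongs to $X^R$ and satisfies $\|U\|_{X^R}\leq K_R\bigl(\|U_0\|_\cE+\|F\|_{Z^R}\bigr)$.
\end{lem}

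\begin{proof}
Bernstein's inequality gives $[\partial_x^\beta W]_j\leq(C_02^j)^{|\beta|}[W]_j$, and $x^n/n!\leq2^{-n}e^{2x}$ for $x\geq0$.
Lemma \ref{lem:semigroup} therefore implies that
$$\frac{r(t)^{|\beta|}}{\beta!}[\partial_x^\beta S(t)W]_j\leq C2^{-|\beta|}e^{2dC_0R2^j\sqrt t-c4^jt}[W]_j
\leq C_R2^{-|\beta|}e^{-\frac c24^jt}[W]_j.$$
Next, $r(t)\leq r(t-\tau)+r(\tau)$ for $0\leq\tau\leq t$, so that by the binomial formula,
$$\frac{r(t)^{|\alpha|}}{\alpha!}\leq\sum_{\beta\leq\alpha}\frac{r(t-\tau)^{|\beta|}}{\beta!}\,\frac{r(\tau)^{|\alpha-\beta|}}{(\alpha-\beta)!}\cdotp$$
Using the first inequality with $W=U_0$, and then with $W=\partial^{[\alpha-\beta]}F(\tau)$ and time $t-\tau$, we find
$$\begin{aligned}
[\partial^{[\alpha]}U(t)]_j\leq{}& C_R2^{-|\alpha|}e^{-\frac c24^jt}[U_0]_j\\
&+C_R\sum_{\beta\leq\alpha}2^{-|\beta|}\int_0^te^{-\frac c24^j(t-\tau)}\,[\partial^{[\alpha-\beta]}F(\tau)]_j\,d\tau.
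\end{aligned}$$
Take the $L^\infty_t$ norm plus $4^j$ times the $L^1_t$ norm, and sum over $j$ and $\alpha$.
Since $\sum_\beta2^{-|\beta|}=2^d$, we obtain the stated bound.

By \eqref{mult}, the generator of $S(t)$ is bounded on the $L^{p_j}$ functions with spectrum in $2^j\cC$.
Hence each $\ddj\partial^{[\alpha]}U$ is continuous in time with values in $L^{p_j}$.
As $\sum_j\sup_t[\partial^{[\alpha]}U(t)]_j$ is finite, $\partial^{[\alpha]}U$ is continuous with values in $\cE$.
\end{proof}

The last paragraph also shows that each dyadic block of \eqref{sys} is a linear ordinary differential equation in a Banach space.
So, given $F=(f,g)\in Z$, the function \eqref{duhamel} is the only solution of \eqref{sys} in $X$ with data $U_0$.
All the above results hold on any interval $[0,T]$, with the same proofs and constants.

\subsection{The proof of Theorem \ref{thm:main}}

Let $K$ be the larger of the constants of Lemma \ref{lem:Glinear} for the radii $0$ and $R$.
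Choose $\delta\in(0,\delta_0]$ with $KC_2\delta\leq\frac12$, and put $\eta\triangleq\delta/(4K)$. For $\|U_0\|_\cE\leq\eta$, define
$$\Psi(U)(t)\triangleq S(t)U_0+\int_0^tS(t-\tau)N(U)(\tau)\,d\tau.$$

\subsubsection*{Step 1: Existence}
By Lemmas \ref{lem:Gnonlinear} and \ref{lem:Glinear}, on the closed ball of radius $\delta$ in $X^R$ we have
\begin{equation}\label{contraction}
\|\Psi(U)-\Psi(U')\|_{X^R}\leq\tfrac12\|U-U'\|_{X^R}\andf\|\Psi(0)\|_{X^R}\leq K\|U_0\|_\cE\leq\tfrac\delta4\cdotp
\end{equation}
Hence $\Psi$ is a contraction of that ball into itself. Its fixed point $U$ solves \eqref{sys}, and thus \eqref{NSK}. It satisfies
$\|U\|_{X^R}\leq2K\|U_0\|_\cE\leq\delta/2$, which proves \eqref{taylor}.

\subsubsection*{Step 2: Uniqueness}
Let $U'\in X$ be any solution with data $U_0$, and let $\phi(T)$ be its $X$ norm computed on $[0,T]$.
The function $\phi$ is continuous, by dominated convergence, and $\phi(0)=\|U_0\|_\cE<\delta$.
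If $\phi(T)\leq\delta$, then $U'=\Psi(U')$ on $[0,T]$. The first inequality in \eqref{contraction}, used on $[0,T]$ with radius $R=0$,
gives $U'=U$ there, and so $\phi(T)\leq\delta/2$. Consequently $\phi$ never reaches $\delta$, and $U'=U$ on $\R_+$.

\subsubsection*{Step 3: The Gevrey weight}
Let $H_k$ be the Hilbert transform in the variable $x_k$, with symbol $-i\operatorname{sgn}\xi_k$. Then $H_k\partial_k$ has symbol $|\xi_k|$.
Expanding each factor of $e^{r\Lambda_1}=\prod_ke^{rH_k\partial_k}$, we get on every dyadic block
$$e^{R\sqrt t\Lambda_1}U=\sum_{\alpha\in\N^d}H^\alpha\partial^{[\alpha]}U\with H^\alpha\triangleq H_1^{\alpha_1}\cdots H_d^{\alpha_d}.$$
Since $H_k^2=-\mathrm{Id}$, each $H^\alpha$ is, up to sign, a product of at most $d$ Hilbert transforms.
These operators are therefore bounded on $L^2$ and $L^p$, and hence on $X$, uniformly in $\alpha$.
By \eqref{taylor}, the series converges absolutely in $X$, and its sum has norm at most $C\|U_0\|_\cE$. \qed

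\subsection{Time decay in Besov spaces}

As in \cite{CDX}, the superscripts $\ell$ and $h$ indicate that the sum defining a Besov norm is restricted to
$j\leq k_0$ and $j\geq k_0-1$, respectively.

\begin{thm}\label{thm:decay}
Let $(a,u)$ be the solution given by Theorem \ref{thm:main}. There is $c>0$ such that, for all $s\geq0$ and $t>0$,
$$\begin{aligned}
\|(a,u)(t)\|^\ell_{\dot B^{\frac d2-1+s}_{2,1}}&\leq C_s\,t^{-\frac s2}\,\|U_0\|_\cE,\\
\|a(t)\|^h_{\dot B^{\frac dp+s}_{p,1}}+\|u(t)\|^h_{\dot B^{\frac dp-1+s}_{p,1}}&\leq C_s\,t^{-\frac s2}e^{-c\sqrt t}\,\|U_0\|_\cE.
\end{aligned}$$
\end{thm}

\begin{proof}
By \eqref{reverse} and the inequality $\alpha!\leq|\alpha|!$, there is $c_1>0$ such that
$$\frac{(2c_12^j\sqrt t)^n}{n!}\,[U(t)]_j\leq C\sum_{|\alpha|=n}[\partial^{[\alpha]}U(t)]_j\qquad\hbox{for all }n\in\N.$$
Summing over $n$ and $j$, and using \eqref{taylor}, we get $\sum_je^{2c_12^j\sqrt t}[U(t)]_j\leq C\|U_0\|_\cE$.
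Since $(2^j\sqrt t)^s\leq C_se^{c_12^j\sqrt t}$, it follows that
$$\sum_{j\in\Z}2^{js}e^{c_12^j\sqrt t}\,[U(t)]_j\leq C_s\,t^{-\frac s2}\|U_0\|_\cE.$$
The terms with $j\leq k_0$ give the first estimate. By Bernstein's inequalities, those with $j\geq k_0-1$ give the second one, with $c=2^{k_0-1}c_1$.
\end{proof}

\appendix
\section{Littlewood-Paley decomposition and Besov spaces}

We follow \cite[Chap.~2]{BCD}. Let $\chi$ be a smooth radial function, equal to $1$ for $|\xi|\leq\frac34$ and to $0$ for $|\xi|\geq\frac43$.
Put $\varphi(\xi)\triangleq\chi(\xi/2)-\chi(\xi)$, which is supported in $\cC\triangleq\{\frac34\leq|\xi|\leq\frac83\}$, and define
$\dot S_j\triangleq\chi(2^{-j}D)$ and $\ddj\triangleq\varphi(2^{-j}D)$.
The space $\mathcal S'_h$ consists of the tempered distributions $z$ such that $\|\dot S_jz\|_{L^\infty}\to0$ as $j\to-\infty$.
For those, $z=\sum_j\ddj z$. The space $\dot B^\sigma_{q,1}$ is the set of $z\in\mathcal S'_h$ such that
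$$\|z\|_{\dot B^\sigma_{q,1}}\triangleq\sum_{j\in\Z}2^{j\sigma}\|\ddj z\|_{L^q}<\infty.$$
It is complete when $\sigma\leq d/q$. The completeness of $\cE$, $X$ and $Z$ follows, since $\cE$ embeds in $\dot B^{d/p-1}_{p,1}$.

\medbreak
Bernstein's inequalities \cite[Lemma 2.1]{BCD} are the following. There is $C=C(d)$ such that, for $1\leq q\leq q'\leq\infty$, $n\in\N$, $j\in\Z$
and $z\in L^q$ with spectrum in $2^j\cC$,
\begin{align}
\max_{|\alpha|=n}\|\partial^\alpha z\|_{L^{q'}}&\leq C^{n+1}2^{j(n+\frac dq-\frac d{q'})}\|z\|_{L^q},\\
2^{jn}\|z\|_{L^q}&\leq C^{n+1}\max_{|\alpha|=n}\|\partial^\alpha z\|_{L^q}.\label{reverse}
\end{align}

For the same $z$, and any smooth symbol $\sigma$ on $\cC'=\{\frac12\leq|\xi|\leq3\}$, we have
\begin{equation}\label{mult}
\|\sigma(2^{-j}D)z\|_{L^q}\leq C\|\sigma\|_{C^{2d}(\cC')}\|z\|_{L^q}.
\end{equation}
Indeed, take $\wt\varphi$ smooth, supported in the interior of $\cC'$ and equal to $1$ near $\cC$.
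Integrating by parts with $(\mathrm{Id}-\Delta_\xi)^d$ gives
$|\mathcal F^{-1}(\wt\varphi\sigma)(x)|\leq C\|\sigma\|_{C^{2d}(\cC')}(1+|x|^2)^{-d}$.
Rescaling and Young's inequality then yield \eqref{mult}.

\medbreak
Finally, the Hilbert transform is bounded on $L^q(\R)$ for $1<q<\infty$, by M.~Riesz's theorem \cite{R}.
By Fubini's theorem, each $H_k$ is bounded on $L^q(\R^d)$.

\end{document}
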